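\documentclass[a4paper,11pt]{amsproc}
\usepackage{amssymb,amsmath,amsthm,lmodern}
\usepackage{enumerate}
\usepackage[T1]{fontenc}
\usepackage{geometry}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Question}[Theorem]{Question}

\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\up}{\mathbin{\uparrow\uparrow}}
\newcommand{\upp}{\mathbin{\uparrow\uparrow\uparrow}}

\title{Graham's geometric Ramsey number is less than $2\up 7$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $N$ be the least dimension in which every two-coloring of the complete graph on the vertices of the hypercube contains a monochromatic $K_4$ on four coplanar points.
This is the quantity that Graham's number was introduced to bound.
We prove that
\[N \leq 2^{2^{2^{356}}} < 2\up 7,\]
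which improves the best previous bound of $2\up 16$.
The proof, which needs no computer search, pulls the coloring back to an ordinary complete graph through the binary simplex code of dimension two, and then counts triangles.
For $k$ colors, the same reduction gives a rectangle with five edges of one color in a dimension that is a tower of height independent of $k$.
\end{abstract}

\maketitle

\section{Introduction}
We consider the geometric Ramsey problem that gave rise to Graham's number.
Let $Q_n = \{0,1\}^n$, viewed both as a subset of $\mathbb{R}^n$ and as the vector space $\mathbb{F}_2^n$, in which all sums of vertices are taken.
An \emph{edge} is any pair of distinct vertices, and a \emph{$k$-coloring} of $Q_n$ gives each edge one of $k$ colors.
A \emph{rectangle} is a set $\{x, x+u, x+v, x+u+v\}$, where $u$ and $v$ are nonzero and have disjoint supports.
Its vertices are coplanar in $\mathbb{R}^n$, and it is \emph{monochromatic} if its four sides and two diagonals all have the same color.

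Let $N$ be the least $n$ such that every $2$-coloring of $Q_n$ has four coplanar vertices whose six edges have the same color.
Graham and Rothschild~\cite{GR} proved that $N$ is finite, with a famously large upper bound, and noted that $N \geq 6$.
The lower bound was raised to $11$ by Exoo~\cite{Exoo} and to $13$ by Barkley~\cite{Barkley}.
Write $2\up h$ for a tower of $h$ twos, and $2\upp h$ for $2\up(2\up(\cdots \up 2))$ with $h$ twos.
Using Shelah's bounds on the Hales--Jewett numbers~\cite{Shelah}, Lavrov, Lee, and Mackey~\cite{LLM} showed that $N < 2\upp 6$, and Lipka~\cite{Lipka} improved this to $2\upp 5$.

A recent preprint~\cite{Recent} uses hypergraph Ramsey numbers to prove that $N \leq 2\up 16$.
We do not determine $N$, but we remove nine more exponentials from the upper bound.

\begin{Theorem}\label{thm:main}
We have
\[N \leq 2^{2^{2^{356}}} < 2\up 7.\]
\end{Theorem}

Our reduction is related to an idea that Bishnoi and Kucheriya~\cite{BK} used for binary vector space Ramsey numbers, extending Schur's classical argument.
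They give a set of vectors the color of its sum, and then read a whole subspace inside one uniform hypergraph by means of a simplex code.
The height of the resulting tower depends only on the weight of the codewords.
We apply the two-dimensional case, which is Schur's argument, to the vertices $p_i = 1^i0^{d-i}$ of $Q_d$.
For $i<j<l$, the nonzero words $110$, $011$, $101$ of the two-dimensional simplex code give the sums
\[p_i+p_j, \qquad p_j+p_l, \qquad p_i+p_l,\]
which are the directions of the sides and of one diagonal of a rectangle.

Two difficulties arise: the color of an edge is not determined by its direction, and the code says nothing about the other diagonal.
Shelah's cube lemma~\cite{Shelah} would remove the first one, at the price of a tower whose height grows with $d$.
We can do better because the codewords have weight two, so that each direction above is an interval and has only two ends.
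Call a coloring \emph{stable} if the color of an edge $\{x,y\}$ does not change when we flip, in both $x$ and $y$, a coordinate that lies before the first or after the last coordinate in which $x$ and $y$ differ.
Stability costs one exponential for each end, however large $d$ is.
All logarithms are to the base two.

\begin{Lemma}\label{lem:stable}
Let $k \geq 2$, and put $\psi(d) = d\,4^d\lceil \log k\rceil$.
Every $k$-coloring of $Q_{\psi(\psi(d))}$ induces a stable coloring on some $d$-dimensional subcube.
\end{Lemma}

Together with Ramsey's theorem for triangles, this already gives five of the six edges, for any number of colors.

\begin{Theorem}\label{thm:five}
There is a constant $c>0$ such that, for all $k \geq 2$ and $n \geq 2^{2^{2^{ck\log k}}}$, every $k$-coloring of $Q_n$ contains a rectangle in which the four sides and one diagonal have the same color.
\end{Theorem}

Most of our work goes into the sixth edge.
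For this we replace Ramsey's theorem by a count of triangles in the spirit of Goodman~\cite{Goodman}.
Counting arguments for two-colorings were used earlier to find monochromatic squares without their diagonals~\cite{LLM} and combinatorial lines of length four~\cite{Lavrov}.

Section~\ref{sec2} sets up the notation and proves Lemma~\ref{lem:stable} and Theorem~\ref{thm:five}.
Theorem~\ref{thm:main} is proved in Section~\ref{sec3}, and Section~\ref{sec4} contains two open questions.

\section{Background and two useful lemmas}\label{sec2}

A \emph{$d$-dimensional subcube} of $Q_n$ is given by a map $z \mapsto p + z_1y_1 + \dots + z_dy_d$ from $Q_d$ to $Q_n$, where $y_1, \dots, y_d$ are nonzero and have disjoint supports.
Such a map sends rectangles to rectangles, and every coloring of $Q_n$ induces a coloring of $Q_d$ through it.

One round of the following proof is a one-sided form of Shelah's cube lemma, of the kind used by Conlon~\cite{Conlon}.
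A related density iteration appears in the work of Gir\~ao, Kronenberg, and Scott~\cite{GKS}.

\begin{proof}[Proof of Lemma~\ref{lem:stable}]
Call a coloring \emph{right-stable} if it satisfies the definition of stability for the coordinates after the last difference, and define \emph{left-stable} similarly.
Put $\kappa = 2^{\lceil \log k\rceil}$ and $X = Q_{\psi(d)/d}$, so that $|X| = \kappa^{4^d}$ and $Q_{\psi(d)} = X^d$.
We first show that every $k$-coloring of $X^d$ is right-stable on some subcube of the form
\begin{equation}\label{eq:box}
\{a_1,a_1'\} \times \dots \times \{a_d,a_d'\}.
\end{equation}

Let $A_0 = X^d$.
For $j = 1, \dots, d$, we choose distinct $a_j, a_j' \in X$ and a set $A_j \subseteq X^{d-j}$ of density at least $\kappa^{1-4^j}$ such that the following hold.
\begin{enumerate}[(i)]
\item $\{a_j,a_j'\} \times A_j \subseteq A_{j-1}$.
\item If $x, y \in \prod_{i \leq j}\{a_i,a_i'\}$ differ in the $j$th factor, then the color of the edge $\{(x,z),(y,z)\}$ is the same for all $z \in A_j$.
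\end{enumerate}
Suppose that $A_{j-1}$ has density $\delta \geq \kappa^{1-4^{j-1}}$, so that $\delta \geq 2/|X|$.
For $a \in X$, let $A^a = \{z : (a,z) \in A_{j-1}\}$.
If $a, a' \in X$ are uniform and independent, then by the Cauchy--Schwarz inequality the expected density of $A^a \cap A^{a'}$ is at least $\delta^2$.
The event $a = a'$ contributes $\delta/|X| \leq \delta^2/2$ to this expectation.
Hence there are distinct $a_j, a_j'$ for which the intersection has density at least $\delta^2/2$.
There are $4^{j-1}$ pairs $\{x,y\}$ in (ii).
We partition the intersection according to the colors of the corresponding edges, and let $A_j$ be a largest part.
Its density is at least
\[\tfrac12\,\delta^2\kappa^{-4^{j-1}} \geq \kappa^{1-3\cdot 4^{j-1}} \geq \kappa^{1-4^j},\]
as required.
Since $A_d$ is nonempty, (i) shows that $\prod_{i>j}\{a_i,a_i'\} \subseteq A_j$ for every $j$.
By (ii), the coloring induced on~\eqref{eq:box} is right-stable.

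Now take a $k$-coloring of $Q_{\psi(\psi(d))}$.
By the above, it induces a right-stable coloring of $Q_{\psi(d)} = X^d$.
The same argument, with the order of the factors reversed, gives a subcube~\eqref{eq:box} of $X^d$ on which the coloring is left-stable.
It remains right-stable there.
Indeed, if the ends of an edge agree in all factors after the $j$th, then replacing $a_i$ by $a_i'$ for some $i>j$ only changes coordinates of $Q_{\psi(d)}$ that come after the last difference.
\end{proof}

As in~\cite{LLM}, we encode edges by words over four letters.
For binary vectors $x,y$ of the same length, let $[x,y]$ be the word whose $i$th letter is $0$, $1$, $+$, or $-$ according as $(x_i,y_i)$ is $(0,0)$, $(1,1)$, $(0,1)$, or $(1,0)$.
For $w = [x,y]$, we write $w^0 = x$, $w^1 = y$, and $\overline{w} = [y,x]$.
Thus \emph{barring} a word exchanges the letters $+$ and $-$.
A word is \emph{active} if it contains one of these two letters.

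Each word will occupy a specified interval of coordinates, and juxtaposition denotes the concatenation of words on adjacent intervals.
If $\chi$ is a coloring and $w$ is active, then $\chi(w)$ denotes the color of the edge $\{w^0,w^1\}$, with $0$ placed in all the remaining coordinates.
We always have $\chi(\overline{w}) = \chi(w)$.
If $\chi$ is stable, then also $\chi(xwy) = \chi(w)$ for all words $x,y$ over $\{0,1\}$.

\begin{Lemma}\label{lem:rect}
Let $\chi$ be stable, and let $u,v,u'$ be words on consecutive intervals, where $u'$ may be empty and both $u$ and $v$ are active.
Then there is a rectangle whose sides have colors
\[\chi(v), \quad \chi(v), \quad \chi(uv^0u'), \quad \chi(uv^1u'),\]
and whose diagonals have colors $\chi(uvu')$ and $\chi(u\overline{v}u')$.
If $u'$ is empty, then the last two sides have color $\chi(u)$.
\end{Lemma}

\begin{proof}
Take the four vertices $u^a v^b (u')^a$ with $a,b \in \{0,1\}$, padded with zeros.
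The sides on which $a$ is fixed are the words $u^a v (u')^a$, which have color $\chi(v)$ by stability.
The other two sides are the words $uv^bu'$, and the diagonals are $uvu'$ and $u\overline{v}u'$.
Finally, $\chi(uv^b) = \chi(u)$ by stability.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:five}]
Let $d+1$ be the $k$-color Ramsey number of the triangle, which is at most $3k!$ by~\cite{GG}.
For a suitable $c$ we have $n \geq \psi(\psi(d))$, so Lemma~\ref{lem:stable} gives a stable coloring $\chi$ of a subcube $Q_d$.
Give each pair $\{i,j\} \subseteq \{0, \dots, d\}$ the color of the edge $\{0, p_i+p_j\}$, and let $i<j<l$ be a monochromatic triangle.
Let $u$ and $v$ consist of the letter $+$ on the intervals $(i,j]$ and $(j,l]$, respectively.
Then $\chi(u) = \chi(v) = \chi(uv)$, and Lemma~\ref{lem:rect} gives the required rectangle.
\end{proof}

\section{Main result}\label{sec3}
The rectangles used for Theorem~\ref{thm:five} cannot by themselves give the sixth edge.
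To see this, color an active word according to whether the first and the last of its signs agree.
This coloring is stable, and it gives $uv$ and $u\overline{v}$ different colors for all active $u$ and $v$.
Our plan is to show that every stable $2$-coloring without a monochromatic rectangle behaves in this way for almost all $u$ and $v$.
Barring a suffix then acts as a switch that reverses the color.
We use this switch on a rectangle in which $v$ lies between $u$ and $u'$, to make four of its edges match the other two.

In the next three lemmas, $\chi$ is a stable coloring of $Q_d$ with the colors $\pm1$ that has no monochromatic rectangle.
By Lemma~\ref{lem:rect}, for all active words $u,v$ on adjacent intervals,
\begin{equation}\label{eq:nae}
\chi(u),\ \chi(v),\ \chi(uv),\ \chi(u\overline{v}) \quad\text{are not all equal.}
\end{equation}
We call the pair $(u,v)$ \emph{blind} if $\chi(uv) = \chi(u\overline{v})$.
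Note that $\chi(u\overline{v}) = \chi(\overline{u}v)$.
A blind pair is of \emph{type L} if $\chi(uv) = \chi(u)$, and of \emph{type R} otherwise.
It is \emph{bad} if $\chi(u) = \chi(v)$.

A \emph{chain} is a sequence $w_1, \dots, w_{m-1}$ of active words on consecutive intervals.
Fix a chain, and bar each of its words independently with probability $1/2$.
Let $I = \{0, \dots, m-1\}$.
For $i<j$ in $I$, let $W(i,j)$ be the concatenation of the resulting words with indices $i+1, \dots, j$, and put
\[F(i,j) = \chi(W(i,j)).\]
We set $F(i,j) = 0$ for $i \geq j$.
A triple $(i,j,l)$ is called blind, bad, of type L, or of type R if $i<j<l$ and the pair $(W(i,j),W(j,l))$ has that property.
Let $\lambda(i,j)$ and $\rho(i,j)$ be the proportions of $l \in I$ for which $(i,j,l)$ is of type L and of type R, respectively.
In an expectation or a probability, every index that is not fixed or summed over is uniform in $I$, independently of everything else.

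\begin{Lemma}\label{lem:count}
The expected number of bad triples is at most $m^2/4$, and
\[\E\,\big(\lambda(i,j)-\rho(i,j)\big)^2 \leq 4/m.\]
\end{Lemma}

\begin{proof}
For $i<j<l$, put $u = W(i,j)$ and $v = W(j,l)$, and let $D(i,j,l)$ be the average of $\chi(uv)$ and $\chi(u\overline{v})$.
By~\eqref{eq:nae}, the product
\[\big(F(i,j)+F(j,l)\big)\,D(i,j,l)\]
equals $-2$ if the triple is bad, and $0$ otherwise.
Barring all the words with indices $j+1, \dots, l$ preserves the distribution, fixes $F(i,j)$ and $F(j,l)$, and exchanges $uv$ with $u\overline{v}$.
So the expectation of the product is unchanged if we replace $D(i,j,l)$ by $F(i,l)$.
With $r_i = \sum_l F(i,l)$ and $s_l = \sum_i F(i,l)$, we have
\[\sum_{i<j<l}\big(F(i,j)+F(j,l)\big)F(i,l) = \frac12\sum_i r_i^2 + \frac12\sum_l s_l^2 - \binom{m}{2}.\]
Writing $b$ for the number of bad triples, we obtain
\begin{equation}\label{eq:goodman}
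\E\Big[4b + \sum_i r_i^2 + \sum_l s_l^2\Big] = m(m-1).
\end{equation}
This proves the first claim.

Now fix $j$.
For $i<j$, the sum $\sum_{l>j}F(i,l)$ is the difference between $r_i$ and the corresponding sum for the shorter chain $w_1, \dots, w_j$.
Applying~\eqref{eq:goodman} to both chains and using the triangle inequality in $L^2$, we get
\[\E\sum_{i<j}\Big(\sum_{l>j}F(i,l)\Big)^2 \leq 4m^2.\]
The same bound holds after barring all the words with indices greater than $j$.
By convexity, it therefore holds with $D(i,j,l)$ in place of $F(i,l)$.
Since $\big|\sum_{l>j}D(i,j,l)\big| = m\,|\lambda(i,j)-\rho(i,j)|$, the second claim follows by averaging over $j$.
\end{proof}

Three active words $t,u,v$ on consecutive intervals are called \emph{good} if none of the five pairs
\[(u,v), \quad (tu,v), \quad (\overline{t}u,v), \quad (t,uv), \quad (t,u\overline{v})\]
is bad.

\begin{Lemma}\label{lem:local}
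Suppose that $t,u,v$ are good, and that both $(u,v)$ and $(tu,v)$ are blind.
Then $\chi(tu) = \chi(u)$, and the following hold.
\begin{enumerate}[(a)]
\item If $(u,v)$ is of type L, then $\chi(t) = -\chi(u)$.
\item If $(u,v)$ is of type R and $\chi(t) = -\chi(u)$, then $(t,u)$ is blind.
\end{enumerate}
\end{Lemma}

\begin{proof}
As $(u,v)$ and $(tu,v)$ are blind but not bad, we have $\chi(tu) = -\chi(v) = \chi(u)$.

Suppose that $\chi(t) = \chi(uv)$, which also equals $\chi(u\overline{v})$.
The pairs $(t,uv)$ and $(t,u\overline{v})$ are not bad, so they are not blind.
Hence
\[\chi(\overline{t}uv) = -\chi(tuv) = -\chi(tu\overline{v}) = \chi(\overline{t}u\overline{v}),\]
that is, $(\overline{t}u,v)$ is blind.
This pair is not bad either, and so
\begin{equation}\label{eq:local}
\chi(\overline{t}u) = -\chi(v) = \chi(u) = \chi(tu).
\end{equation}
In case (b) we do have $\chi(t) = \chi(uv)$, and~\eqref{eq:local} shows that $(t,u)$ is blind.
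In case (a), if $\chi(t) = \chi(u)$, then again $\chi(t) = \chi(uv)$, and~\eqref{eq:local} contradicts~\eqref{eq:nae} for the pair $(t,u)$.
\end{proof}

We can now show that all blind triples are rare, and not only the bad ones.

\begin{Lemma}\label{lem:blind}
The expected number of blind triples is at most $5m^{3-1/16}$.
\end{Lemma}

\begin{proof}
Call $(h,i,j,l)$ \emph{exceptional} if $h<i<j<l$ and the words $W(h,i)$, $W(i,j)$, $W(j,l)$ are not good.
For fixed indices, each of the five pairs in the definition of goodness has the same distribution as the pair given by one of the triples $(i,j,l)$, $(h,j,l)$, $(h,i,l)$.
Lemma~\ref{lem:count} therefore gives
\begin{equation}\label{eq:exc}
\Pr\big[(h,i,j,l) \text{ is exceptional}\big] \leq \frac{5}{4m}.
\end{equation}
We also note that if $S \subseteq I$ is a random set, independent of $h$ and $i$, with $\E|S| = \mu m$, then
\begin{equation}\label{eq:pairs}
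\Pr\big[h<i \text{ and } h,i \in S\big] = \frac{\E|S|^2-\E|S|}{2m^2} \geq \frac{\mu^2}{2}-\frac{1}{2m}.
\end{equation}
For $h \in I$ and $\varepsilon = \pm1$, define the random variables
\[a_\varepsilon(h) = \frac1m\sum_{j \in I}\lambda(h,j)\,\one\{F(h,j) = \varepsilon\}, \qquad a(h) = \min\{a_1(h),a_{-1}(h)\}.\]

We first show that $a(h)$ is small on average.
For random $j,l,j',l'$, let $S$ be the set of all $i$ such that $(i,j,l)$ and $(i,j',l')$ are both of type L, with $F(i,j) = 1$ and $F(i,j') = -1$.
For this set,
\[\mu = \E\,[a_1(h)a_{-1}(h)] \geq (\E\,a(h))^2.\]
If $h<i$ both lie in $S$, then $(h,i,j,l)$ or $(h,i,j',l')$ is exceptional, since otherwise Lemma~\ref{lem:local}(a) would give both $F(h,i) = -1$ and $F(h,i) = 1$.
By~\eqref{eq:exc} and~\eqref{eq:pairs} we have $\mu^2 \leq 6/m$, and hence
\begin{equation}\label{eq:a}
\E\,a(h) \leq 2m^{-1/4}.
\end{equation}

Next we bound $\alpha = \E\,[\lambda(i,j)\rho(i,j)]$.
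For random $j,l,l'$, let $S$ now be the set of all $i$ such that $(i,j,l)$ is of type L and $(i,j,l')$ is of type R.
For this set, $\mu = \alpha$.
Suppose that $h<i$ both lie in $S$, and that neither $(h,i,j,l)$ nor $(h,i,j,l')$ is exceptional.
Lemma~\ref{lem:local}(a), applied to the first quadruple, gives $F(h,i) = -F(i,j) = -F(h,j)$.
Lemma~\ref{lem:local}(b), applied to the second, then shows that $(h,i,j)$ is blind.
Moreover, $(h,j,l)$ is of type L because $h \in S$.
It follows from~\eqref{eq:exc} and~\eqref{eq:pairs} that
\begin{equation}\label{eq:gamma}
\gamma := \E\Big[\lambda(h,j)\,\one\{(h,i,j) \text{ is blind and } F(h,i) = -F(h,j)\}\Big] \geq \frac{\alpha^2}{2}-\frac{3}{m}.
\end{equation}

To bound $\gamma$ from above, fix $h$ and the barring of the chain, and choose $\varepsilon$ with $a_\varepsilon(h) = a(h)$.
In each nonzero term of the average over $i$ and $j$, either $F(h,j) = \varepsilon$ or $F(h,i) = \varepsilon$.
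The terms of the first kind contribute at most $a(h)$.
Since $\lambda(h,j) \leq 1$, those of the second kind contribute at most
\[\frac1m\sum_{i \in I}\big(\lambda(h,i)+\rho(h,i)\big)\one\{F(h,i) = \varepsilon\} \leq 2a(h) + \frac1m\sum_{i \in I}|\lambda(h,i)-\rho(h,i)|.\]
Using~\eqref{eq:a} and Lemma~\ref{lem:count}, we get $\gamma \leq 6m^{-1/4}+2m^{-1/2} \leq 8m^{-1/4}$.
By~\eqref{eq:gamma}, this gives $\alpha^2 \leq 22m^{-1/4}$, and so $\alpha \leq 5m^{-1/8}$.

Finally, the expected number of blind triples is $m^3\,\E(\lambda+\rho)$, and
\[\big(\E(\lambda+\rho)\big)^2 \leq \E(\lambda+\rho)^2 = 4\alpha+\E(\lambda-\rho)^2 \leq 24m^{-1/8}. \qedhere\]
\end{proof}

\begin{Theorem}\label{thm:stable}
If $d = 2^{354}$, then every stable $2$-coloring of $Q_d$ contains a monochromatic rectangle.
\end{Theorem}

\begin{proof}
Suppose that $\chi$ is a counterexample, with colors $\pm1$.
Divide the coordinates into $M = 2^{351}$ consecutive blocks of length $8$.
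Fill each block independently with a uniformly random word whose first and last letters lie in $\{+,-\}$, and whose middle part lies in $\{0,1,+,-\}^6$.

For $p \in \{0,2,6\}$, cut every block after its first $p+1$ letters.
This gives a chain of $2M$ active words, so that $m = 2M+1$.
The distribution of this chain is invariant under barring any of its words.
Hence, by Lemma~\ref{lem:blind}, the three chains together have at most $15m^{3-1/16}$ blind triples in expectation.

For $1 \leq a \leq b \leq c \leq M$, write the word on the blocks $a, \dots, c$ as $P\omega S$, where $\omega$ is the middle part of block $b$.
Call $(P,S)$ a \emph{switch} if the pair $(P\omega',\omega''S)$ is not blind for any word $\omega'\omega''$ of length $6$ with $|\omega'| \in \{0,2,6\}$.
The word $\omega$ is independent of $(P,S)$.
So, conditionally on any $(P,S)$ that is not a switch, the triple $(2a-2,2b-1,2c)$ is blind in one of the three chains with probability at least $4^{-6}$.
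There are $\binom{M+2}{3} \geq m^3/48$ choices of $(a,b,c)$.
If no switch existed, we would therefore have
\[m^{1/16} \leq 15\cdot 48\cdot 4^6 < 2^{22},\]
which is false because $m > 2^{352}$.

Fix a switch $(P,S)$, and put $g(\omega) = \chi(P\omega S)$ for all $\omega \in \{0,1,+,-\}^6$.
By definition,
\[\chi\big(P\,\omega'\,\overline{\omega''}\;\overline{S}\big) = -g(\omega'\omega'') \qquad\text{whenever } |\omega'| \in \{0,2,6\}.\]
The case $|\omega'| = 6$ says that
\begin{equation}\label{eq:switch}
\chi(P\omega\overline{S}) = -g(\omega) \qquad\text{for every } \omega.
\end{equation}
Comparing this with the other two cases, we see that $g(\omega)$ is unchanged when we bar all of $\omega$, or its last four letters.
It is thus also unchanged when we bar the first two letters.

We claim that there is a word $\eta v\eta'$ of length $6$, with $v$ active and $\eta,\eta'$ possibly empty, such that
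\begin{equation}\label{eq:square}
g(\eta v^0\eta') = g(\eta v^1\eta') = g(\eta v\eta') = g(\eta\overline{v}\eta').
\end{equation}
This follows from Shelah's pigeonhole argument~\cite{Shelah}.
Fix three vertices of $Q_2$.
For each $y \in Q_4$, choose two of them, $x<x'$ in lexicographic order, with $g(xy) = g(x'y)$.
Label $y$ by the pair $(x,x')$ and the two values $g(xy)$ and $g([x,x']y)$.
There are $12$ possible labels and $16$ vertices in $Q_4$, so two distinct vertices $y,y'$ get the same label.
We may then define
\begin{align*}
g_0 &= g(xy) = g(x'y) = g(xy') = g(x'y'),\\
g_1 &= g([x,x']y) = g([x,x']y'),\\
g_2 &= g([x,x'][y,y']).
\end{align*}
Two of these three values are equal.
If $g_0 = g_1$, take $v = [x,x']$ and $\eta' = y$.
If $g_1 = g_2$, take $\eta = [x,x']$ and $v = [y,y']$.
If $g_0 = g_2$, take $v = [x,x'][y,y']$.
In each case the first three terms of~\eqref{eq:square} are equal, and the fourth agrees with them by the invariance of $g$ under barring.

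Apply Lemma~\ref{lem:rect} to $v$ and $u = P\eta$, once with $u' = \eta'S$ and once with $u' = \eta'\overline{S}$.
Both rectangles have two sides of color $\chi(v)$.
The other four edges of the first rectangle all have the color in~\eqref{eq:square}.
By~\eqref{eq:switch}, the other four edges of the second all have the opposite color.
One of the two rectangles is therefore monochromatic, a contradiction.
\end{proof}

Theorem~\ref{thm:main} is an immediate consequence.

\begin{Corollary}
Every $2$-coloring of $Q_n$ with $n \geq 2^{2^{2^{356}}}$ contains a monochromatic rectangle.
\end{Corollary}

\begin{proof}
Let $k = 2$ and $d = 2^{354}$.
By Lemma~\ref{lem:stable} and Theorem~\ref{thm:stable}, it suffices to have $n \geq \psi(\psi(d))$.
Now $\psi(d) = 2^{2d+354}$, and so
\[\log\psi(\psi(d)) = 2\psi(d)+\log\psi(d) \leq 4\psi(d) = 2^{2d+356} \leq 2^{4d} = 2^{2^{356}}.\]
Since $356 < 2\up 4$, the resulting bound is less than $2\up 7$.
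\end{proof}

\section{Conclusion}\label{sec4}
Two of the exponentials in our bound come from Lemma~\ref{lem:stable}, and the rest of its size comes from the value of $d$ in Theorem~\ref{thm:stable}.
We have not tried to optimize this value, and we expect the truth to be far smaller.
Any improvement transfers directly to $N$.
For instance, $d \leq 32000$ would give $N < 2\up 6$, and $d \leq 160$ would give $N < 10^{10^{100}}$.

\begin{Question}
What is the least $d$ such that every stable $2$-coloring of $Q_d$ contains a monochromatic rectangle?
\end{Question}

Theorem~\ref{thm:five} holds for any number of colors, but Section~\ref{sec3} relies on having only two, starting with the identity~\eqref{eq:goodman}.
Let $N(k)$ denote the analog of $N$ for $k$ colors.

\begin{Question}
Is $N(k)$ bounded by a tower in $k$ whose height does not depend on $k$?
\end{Question}

The best known lower bound is still $N \geq 13$~\cite{Barkley}, so the value of $N$ remains far from settled.

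\begin{thebibliography}{99}

\bibitem{Barkley}
J.~Barkley, \emph{Improved lower bound on an Euclidean Ramsey problem}, preprint (2008), arXiv:0811.1055.

\bibitem{BK}
A.~Bishnoi and G.~Kucheriya, \emph{Multicolor vector space Ramsey numbers over the binary field}, arXiv preprint (July 2026).

\bibitem{Conlon}
D.~Conlon, \emph{Monochromatic combinatorial lines of length three}, Proc. Amer. Math. Soc. \textbf{150} (2022), 1--4.

\bibitem{Exoo}
G.~Exoo, \emph{A Euclidean Ramsey problem}, Discrete Comput. Geom. \textbf{29} (2003), 223--227.

\bibitem{GKS}
A.~Gir\~ao, G.~Kronenberg, and A.~Scott, \emph{A multidimensional Ramsey theorem}, Discrete Anal. (2024).

\bibitem{Goodman}
A.~W. Goodman, \emph{On sets of acquaintances and strangers at any party}, Amer. Math. Monthly \textbf{66} (1959), 778--783.

\bibitem{GR}
R.~L. Graham and B.~L. Rothschild, \emph{Ramsey's theorem for $n$-parameter sets}, Trans. Amer. Math. Soc. \textbf{159} (1971), 257--292.

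\bibitem{GG}
R.~E. Greenwood and A.~M. Gleason, \emph{Combinatorial relations and chromatic graphs}, Canad. J. Math. \textbf{7} (1955), 1--7.

\bibitem{Lavrov}
M.~Lavrov, \emph{An upper bound for the Hales--Jewett number $HJ(4,2)$}, SIAM J. Discrete Math. \textbf{30} (2016), 1333--1342.

\bibitem{LLM}
M.~Lavrov, M.~Lee, and J.~Mackey, \emph{Improved upper and lower bounds on a geometric Ramsey problem}, European J. Combin. \textbf{42} (2014), 135--144; arXiv:1304.6910.

\bibitem{Lipka}
E.~Lipka, \emph{Further improving of upper bound on a geometric Ramsey problem}, arXiv preprint (2019).

\bibitem{Recent}
\emph{On the geometric Ramsey problem of Graham and Rothschild}, preprint (2026), arXiv:2612.14694.

\bibitem{Shelah}
S.~Shelah, \emph{Primitive recursive bounds for van der Waerden numbers}, J. Amer. Math. Soc. \textbf{1} (1988), 683--697.

\end{thebibliography}

\end{document}
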